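\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{{\rm N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\GL}{{\rm GL}}

\begin{document}
\begin{frontmatter}
\title{Deep Holes of Full-Length Gabidulin Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep hole of a rank-metric code is a word whose rank distance to the code equals the covering radius. For a Gabidulin code, finding the deep holes amounts to finding the linear maximum rank distance (MRD) codes that contain it in codimension one. We solve this problem for the Gabidulin code of length $n$ and dimension $k$ over $\mathbb{F}_{q^n}$, for every prime power $q$, whenever $\min\{\frac{3n-3}{4},8n^{3/4}\}\le k\le n-4$. This includes every rate strictly between $0$ and $1$ once $n$ is large. There are exactly two families of deep holes, and the corresponding MRD codes are equivalent to Gabidulin or twisted Gabidulin codes. For $k\ge\frac{3n-3}{4}$ we reduce the syndrome equation to a plane curve and estimate character sums on it. To reach $8n^{3/4}$, we show that a single random subspace contains solutions of all the relevant reduced equations. The boundary cases $k=n-3$ (for $n\ge9$), $n-2$ and $n-1$ are also settled.
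\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $K=\mathbb{F}_q$ and $F=\mathbb{F}_{q^n}$, and write $x^{[i]}=x^{q^i}$. Every $K$-linear map $F\to F$ is given by a unique $q$-polynomial $f=\sum_{i=0}^{n-1}f_iX^{[i]}$ over $F$, which we call a \emph{word}. Evaluation at a $K$-basis of $F$ identifies words with vectors in $F^n$. The error distance of $f$ to a code $C$ is
\[\dist(f,C)=\min_{g\in C}{\rm rank}_K(f-g).\]
Its largest value is the covering radius of $C$, and the words attaining this value are the deep holes of $C$. An $F$-linear code of dimension $k$ is MRD if all its nonzero words have rank at least $n-k+1$.

\begin{definition}[\cite{D78,G85}]
For $1\le k<n$, the full-length Gabidulin code $\G_k$ is the $F$-span of $X,X^{[1]},\dots,X^{[k-1]}$.
\end{definition}

Gabidulin codes are MRD, and they are the rank-metric counterparts of Reed--Solomon (RS) codes. The deep holes of full-length RS codes are now understood. Cheng and Murray \cite{CM07} conjectured a description of them. Kaipa \cite{K17} proved it for rates from $1/2$ upwards, using a theorem of Seroussi and Roth \cite{SR86}. Storme's work on normal rational curves \cite{St92}, refined in \cite{BDMP}, reaches dimensions of order $\sqrt{q\ln q}$. Recently the conjecture was proved by Fang \cite{F26} and, for $q>19683$, by Chen and Huang \cite{CH26}. For twisted RS codes, Fang, Xu and Zhu \cite{FXZ} determined the deep holes for rates above roughly $3/4$.

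Much less is known in the rank metric. The covering radius of $\G_k$ is $n-k$ \cite{GY08,FWW}. Fang, Wang and Wan \cite{FWW} showed that the words of $q$-degree $k$ are deep holes, gave a criterion for being a deep hole, and examined some special words. The following problem remained.

\begin{problem}\label{prob}
Determine all deep holes of $\G_k$.
\end{problem}

A word $f\notin\G_k$ is a deep hole exactly when $\G_k+Ff$ is MRD. So Problem \ref{prob} asks for all linear MRD codes that contain $\G_k$ in codimension one. Sheekey's twisted Gabidulin codes \cite{S16} provide examples, and Giuzzi and Zullo \cite{GZ19} study MRD codes through their Gabidulin subcodes. Small dimensions have further examples. The deep holes of $\G_1$ are the scattered polynomials, of which other infinite families are known \cite{LZ21}. Also, $X^{[3]}$ is a deep hole of $\G_2$ when $n=7$ and $q$ is odd \cite{CMPZ}.

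Algebraic curves have been used to classify MRD codes spanned by polynomials whose $q$-degrees are small compared with $n$, typically below $n/4$ \cite{BZ18,BZ20,BZZ}. Applied to the dual of $\G_k+Ff$, such arguments concern rates above $3/4$. We know of no earlier solution of Problem \ref{prob} for any fixed rate strictly between $0$ and $1$.

\subsection{Our Results}

Let $\N$ be the norm from $F$ to $K$. For $c\in F^*$ put
\[I_c=\sum_{i=0}^{n-1}c^{(q^i-1)/(q-1)}X^{[i]}.\]
As maps on $F$, we have $I_c\circ(X-cX^q)=(1-\N(c))X$, since the sum telescopes.

\begin{definition}\label{std}
Let $k\le n-2$. A word is \emph{standard} if, modulo $\G_k$, it equals
\begin{description}
\item[(i)] $aX^{[k]}+bX^{[n-1]}$ with $\N(b)\ne(-1)^{n(k+1)}\N(a)$, or
\item[(ii)] $aI_c$ with $a,c\in F^*$ and $\N(c)\ne1$.
\end{description}
\end{definition}

Standard words are deep holes (Theorem \ref{thm:std}). Our main result is the converse.

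\begin{theorem}\label{main}
Let $q$ be any prime power, and suppose that
\[\min\Big\{\frac{3n-3}{4},\ 8n^{3/4}\Big\}\le k\le n-4.\]
Then the deep holes of $\G_k$ are exactly the standard words. (See Theorems \ref{thm:high} and \ref{thm:low}.)
\end{theorem}

For $q=2$, this leaves only $aX^{[k]}$ and $aX^{[n-1]}$ with $a\neq0$, modulo $\G_k$. The dimensions $k\ge n-3$ are treated in Theorem \ref{thm:bd}. Theorem \ref{main} also characterizes twisted Gabidulin codes.

\begin{corollary}\label{cor}
For $k$ as in Theorem \ref{main}, let $C$ be an $F$-linear MRD code of dimension $k+1$ containing $\G_k$. After composition on the right with an invertible word, $C$ becomes the $F$-span of
\[X+\eta X^{[k+1]},\ X^{[1]},\ \dots,\ X^{[k]}\]
for some $\eta\in F$ with $\N(\eta)\ne(-1)^{n(k+1)}$. The value $\eta=0$ gives $\G_{k+1}$.
\end{corollary}

Our starting point is the method of Fang, Xu and Zhu \cite{FXZ}. They express the deep-hole property as the non-vanishing of a determinant built from the syndrome, and then fix all but one or two of its variables. Polynomial identities single out the exceptional syndromes, and character sums show that the remaining equation is solvable. We carry this out with subspace polynomials, that is, with Moore determinants in place of Vandermonde determinants. As in \cite{FXZ}, the argument stops at rate $3/4$.

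To go further, we leave about $n/k$ variables free and fix the others at random. Projecting onto a random ``almost complete'' set is an idea of Storme \cite{St92} for RS codes. Here that set has to be a subspace, so its elements are far from independent. We control it by a high moment estimate, which is similar in spirit to \cite{EKL} but is proved directly.

Section \ref{sec2} collects the tools. Section \ref{sec3} gives the syndrome criterion and the standard deep holes. Section \ref{sec4} proves that the list is complete, and Section \ref{sec5} describes what remains open. The estimate on plane curves is proved in \ref{app}.

\section{Preliminaries}\label{sec2}

The following conventions apply throughout.
\begin{itemize}
\item A \emph{subspace} of $F$ is a $K$-subspace. The trace from $F$ to $K$ is ${\rm Tr}$, and $\overline F$ is an algebraic closure of $F$.
\item $\psi$ is the canonical additive character of $F$. For a subspace $V$, we put $V^\perp=\{a\in F:\psi(av)=1\text{ for all }v\in V\}$.
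\item $\E$ denotes an average. For a function $g$ on $F^j$, we put $\widehat g(\xi)=\E_x\,g(x)\psi(\xi\cdot x)$.
\item $\mathbf 1[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.
\item A vector $w=(w_0,\dots,w_J)\in F^{J+1}$ has \emph{order} $J$. For $A=\sum_{i=0}^Ja_iX^{[i]}$, we put $\langle w,A\rangle=\sum_iw_ia_i$.
\end{itemize}

\subsection{Subspace Polynomials}

For a subspace $U$, the polynomial $L_U=\prod_{u\in U}(X-u)$ is a monic $q$-polynomial of $q$-degree $\dim U$ \cite[Section 3.4]{LN97}.

\begin{lemma}\label{lem:sub}
Let $U$ be a subspace of dimension $e$.
\begin{description}
\item[(i)] If $W\subseteq L_U(F)$ is a subspace, then its preimage in $F$ has dimension $e+\dim W$ and subspace polynomial $L_W\circ L_U$.
\item[(ii)] The coefficient of $X$ in $L_U$ has norm $(-1)^{ne}$.
\item[(iii)] The map $U\mapsto L_U(F)$ is a bijection from the subspaces of dimension $e$ to those of dimension $n-e$.
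\end{description}
\end{lemma}

\begin{proof}
In (i), the polynomial $L_W\circ L_U$ is monic, vanishes on the preimage, and has degree equal to the size of the preimage. Hence $L_U$ is a composition of $e$ polynomials $X^q-z^{q-1}X$ with $z\in F^*$, which gives (ii). If $V=L_U(F)$, then $L_V\circ L_U=X^{[n]}-X$. A composition of nonzero $q$-polynomials is nonzero, so $V$ determines $L_U$. The two sets in (iii) have the same size, and (iii) follows.
\end{proof}

\begin{definition}
Let $w$ have order $J$ and let $\dim U=e\le J$. The \emph{projection} $w^U$ is the vector of order $J-e$ such that $\langle w^U,A\rangle=\langle w,A\circ L_U\rangle$ for all $A$ of $q$-degree at most $J-e$. We say that $U$ \emph{solves} $w$ if $e=J$ and $\langle w,L_U\rangle=0$, that is, $w^U=0$.
\end{definition}

For $z\in F^*$ we write $w^z$ for $w^{Kz}$. With $\lambda=z^{q-1}$, its entries are
\begin{equation}\label{proj}
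(w^z)_m=w_{m+1}-w_m\lambda^{[m]}\qquad(0\le m\le J-1).
\end{equation}
Lemma \ref{lem:sub}(i) gives $w^{U+Kx}=(w^U)^{L_U(x)}$ for $x\notin U$. It also shows that, for a subspace $W\subseteq L_U(F)$,
\begin{equation}\label{lift}
W\text{ solves }w^U\iff\text{the preimage of $W$ in $F$ under $L_U$ solves }w.
\end{equation}

\subsection{Character Sums}

We use the bounds of Weil and Bombieri in the following form.

\begin{proposition}[\cite{B66}]\label{weil}
Let $\mathcal X$ be a smooth projective absolutely irreducible curve of genus $\gamma$ over $F$. Then $\big||\mathcal X(F)|-q^n-1\big|\le2\gamma q^{n/2}$. Suppose that $\varphi\in F(\mathcal X)$ has a simple pole over $\overline F$ and that its pole divisor has degree at most $D$. Then
\[\Big|\sum_{P\in\mathcal X(F),\ \varphi(P)\ne\infty}\psi(\varphi(P))\Big|\le(2\gamma-2+2D)\,q^{n/2}.\]
\end{proposition}

\section{Covering Radius and Standard Deep Holes of $\G_k$}\label{sec3}

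From now on $d=n-k-1$. The \emph{syndrome} of a word $f$ is the vector $w=(f_k,\dots,f_{n-1})$ of order $d$. It determines $f$ modulo $\G_k$. The results of this section are essentially known \cite{FWW,S16}, and we include their short proofs.

\begin{proposition}\label{crit}
Every word $f$ satisfies $\dist(f,\G_k)\le n-k$. Equality holds if and only if no subspace solves the syndrome of $f$.
\end{proposition}

\begin{proof}
Put $\mathbf m(u)=(u,u^{[1]},\dots,u^{[d]})$. The words of rank at most $e$ are the maps $\sum_{i=1}^eb_i{\rm Tr}(u_iX)$ with $b_i\in F$ and $u_1,\dots,u_e$ independent over $K$. Such a word has syndrome $\sum_ib_i\mathbf m(u_i^{[k]})$. So $\dist(f,\G_k)\le e$ if and only if $w$ lies in the $F$-span of $\mathbf m(U)$ for some subspace $U$ of dimension $e$.

Moore determinants of independent elements are nonzero, so this span has dimension $e$ when $e\le d+1$. For $e=d+1$ it is all of $F^{d+1}$. For $e=d$ it is the hyperplane $\langle\,\cdot\,,L_U\rangle=0$.
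\end{proof}

\begin{theorem}[Standard Deep Holes]\label{thm:std}
Let $1\le k\le n-2$. The covering radius of $\G_k$ is $n-k$, and every standard word is a deep hole. If $\N(c)=1$, then $aI_c$ is not a deep hole.
\end{theorem}

\begin{proof}
The word $aX^{[k]}+bX^{[n-1]}$ has syndrome $(a,0,\dots,0,b)$. If a subspace solves it, then Lemma \ref{lem:sub}(ii) gives $\N(b)=(-1)^{n(d+1)}\N(a)$. Since $n(d+1)\equiv n(k+1)\pmod2$, the words in Definition \ref{std}(i) have distance $n-k$. This also determines the covering radius.

For $a\ne0$, the syndrome of $aI_c$ has $w_0\neq0$ and $w_m=w_0u^{q^m-1}$, where $u\in\overline F$ satisfies $u^{q-1}=c^{[k]}$. Thus $\langle w,L_U\rangle=w_0L_U(u)/u$. This vanishes for some $U$ of dimension $d$ exactly when $u\in F$, that is, when $\N(c)=1$.
\end{proof}

\section{On the Completeness of Deep Holes of $\G_k$}\label{sec4}

We first describe the syndromes that have to be solved. We then solve them, separately for the two ranges of $k$.

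\subsection{Admissible Syndromes and Their Projections}

For $w$ of order $J$ and $0\le m\le J-2$, put
\[Q_m(w)=w_{m+2}w_m^q-w_{m+1}^{q+1}.\]

\begin{definition}
A vector $w$ of order $J\ge2$ is \emph{admissible} if it has one of the following two types.
\begin{description}
\item[Type A:] Some $Q_m(w)$ is nonzero. If $J=2$, we also require $w_1\ne0$ and $(w_0,w_2)\ne(0,0)$.
\item[Type B:] $w_1=\dots=w_{J-1}=0$ and $\N(w_J)=(-1)^{n(J+1)}\N(w_0)\ne0$.
\end{description}
Put $\kappa(w)=1$ for type A and $\kappa(w)=q-1$ for type B.
\end{definition}

\begin{lemma}\label{lem:class}
Let $d\ge3$. A deep hole of $\G_k$ whose syndrome is not admissible is standard.
\end{lemma}

\begin{proof}
The syndrome $w$ is nonzero and every $Q_m(w)$ vanishes. If $w_1=\dots=w_{d-1}=0$, then the word is of the form in Definition \ref{std}(i), because $w$ is not of type B.

Otherwise $w_i\ne0$ for some $0<i<d$. The equation $Q_{i-1}(w)=0$ forces $w_{i-1}w_{i+1}\ne0$. Repeating this, we see that all entries are nonzero and that $w_{m+2}/w_{m+1}=(w_{m+1}/w_m)^q$ for all $m$. So $w$ is the syndrome of some $aI_c$, and $\N(c)\ne1$ by Theorem \ref{thm:std}.
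\end{proof}

It therefore suffices to solve every admissible vector of order $d$. The next two lemmas show that projection almost always preserves admissibility.

\begin{lemma}\label{lem:step}
Let $w$ have order $J\ge1$.
\begin{description}
\item[(i)] If $w\ne0$, then $w^z=0$ for at most $q-1$ values $z\in F^*$. If $w$ is admissible, there is no such value.
\item[(ii)] If $J\ge3$ and $w$ is admissible, then $w^z$ is admissible of the same type for all but at most $q^3-1$ values $z\in F^*$.
\end{description}
\end{lemma}

\begin{proof}
(i) By \eqref{proj}, $w^z=0$ means that $w_{m+1}=w_m\lambda^{[m]}$ for all $m$. If $w\ne0$, then all entries are nonzero and $z^{q-1}=w_1/w_0$. Moreover, every $Q_m(w)$ vanishes, so $w$ has neither type.

(ii) For type B we have $w^z=(-\lambda w_0,0,\dots,0,w_J)$ with $\N(\lambda)=1$, which is again of type B. For type A, choose $0\le m\le J-3$ such that $Q_m(w)$ or $Q_{m+1}(w)$ is nonzero. Put $\tau=\lambda^{[m+1]}$. Expanding \eqref{proj} gives
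\[Q_m(w^z)=Q_m(w)\,\tau^{q+1}+(w_{m+1}w_{m+2}^q-w_{m+3}w_m^q)\,\tau+Q_{m+1}(w).\]
This is a nonzero polynomial in $\tau$, so it vanishes for at most $q+1$ values of $\lambda$.

If $J=3$, then $(w_1,w_2)\ne(0,0)$, so $(w^z)_1=0$ for at most one $\lambda$. Since $w\ne0$, we also have $(w^z)_0=(w^z)_2=0$ for at most one $\lambda$. In all, at most $(q+3)(q-1)\le q^3-1$ values of $z$ are excluded.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $w$ be admissible of order $J$. Choose $x_1,x_2,\dots\in F$ independently and uniformly, and let $U_i$ be the span of $x_1,\dots,x_i$.
\begin{description}
\item[(i)] Let $e\le J-2$. With probability at least $1-q^{e+3-n}$, we have $\dim U_e=e$ and $w^{U_e}$ is admissible of the same type as $w$.
\item[(ii)] The probability that $\dim U_{J-1}=J-1$ and $w^{U_{J-1}}=0$ is at most $q^{2J-2n}$.
\end{description}
\end{lemma}

\begin{proof}
Given $U_{i-1}$ of dimension $i-1$, the element $L_{U_{i-1}}(x_i)$ takes each value with probability at most $q^{i-1-n}$. By Lemma \ref{lem:step}(ii), and counting also the value $0$, the property in (i) first fails at step $i$ with probability at most $q^{i+2-n}$. Summing over $i\le e$ proves (i).

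In the event of (ii), let $i'$ be the first index with $w^{U_{i'}}=0$. By Lemma \ref{lem:step}(i), the vector $w^{U_{i'-1}}$ is not admissible. So the property in (i) first fails at some step $i<i'$. Given $x_1,\dots,x_{i'-1}$, a nonzero vector is projected to zero at step $i'$ with probability at most $(q-1)q^{i'-1-n}$. Summing over $i\le J-2$ and $i'\le J-1$ gives the bound $q^{J+1-n}\cdot q^{J-1-n}$.
\end{proof}

\subsection{Deep Holes of $\G_k$ for $k\ge\frac{3n-3}{4}$}

For $w$ of order $2$, let $B_w\subseteq F^2$ be the set of ordered bases of the subspaces that solve $w$. Put
\[S_w(a,b)=\sum_{(x,y)\in B_w}\psi(ax+by).\]

\begin{proposition}\label{curve}
Let $n\ge5$ and let $w$ be admissible of order $2$. For all $a,b\in F$,
\[\big|S_w(a,b)-\kappa(w)\,q^n\,\mathbf 1[a=b=0]\big|\le q^{n/2+4}.\]
\end{proposition}

\begin{proof}
See \ref{app}.
\end{proof}

\begin{theorem}\label{thm:high}
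If $\frac{3n-3}{4}\le k\le n-4$, then every deep hole of $\G_k$ is standard.
\end{theorem}

\begin{proof}
Here $3\le d<n/4$. Let $w$ be admissible of order $d$, and put $e=d-2$. By Lemma \ref{lem:chain}(i), there is a subspace $U$ of dimension $e$ such that $w'=w^U$ is admissible. The subspace $V=L_U(F)$ has codimension $e<n/4-2$. Hence
\[|B_{w'}\cap V^2|=q^{-2e}\sum_{a,b\in V^\perp}S_{w'}(a,b)\ge q^{n-2e}-q^{n/2+4}>0.\]
By \eqref{lift}, some subspace solves $w$. Proposition \ref{crit} and Lemma \ref{lem:class} finish the proof.
\end{proof}

The same tools handle the three largest dimensions.

\begin{theorem}\label{thm:bd}
\begin{description}
\item[(i)] For $k=n-1$, every word outside $\G_k$ is a deep hole.
\item[(ii)] For $k=n-2$, the deep holes are the words in Definition \ref{std}(i).
\item[(iii)] For $k=n-3$ and $n\ge9$, the deep holes are the standard words and, when $n$ is odd, the words in $aX^{[n-2]}+\G_k$ with $a\ne0$.
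\end{description}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{crit}, every distance is at most $1$.

(ii) The line $Kz$ solves $(w_0,w_1)$ if and only if $w_1=w_0z^{q-1}$. Such a $z\in F^*$ exists if and only if $\N(w_1)=\N(w_0)$.

(iii) If $w$ is admissible, then $B_w\ne\emptyset$ by Proposition \ref{curve}. If $w$ is not admissible, there are three cases. When $w_1=0$, either $w=0$ or the word is standard. When $w_1\ne0$ and $Q_0(w)=0$, the word is some $aI_c$ modulo $\G_k$, and Theorem \ref{thm:std} applies.

Finally, let $w=(0,w_1,0)$ with $w_1\ne0$. A subspace with basis $x,y$ solves $w$ if and only if $x^{q^2-1}=y^{q^2-1}$, that is, $y/x\in\mathbb{F}_{q^2}\setminus K$. This is possible exactly when $n$ is even.
\end{proof}

\begin{remark}
The error term of Proposition \ref{curve} is too large once $V$ has codimension above $n/4$. For rates below $1/2$ there is a further obstacle: $V$ has too few two-dimensional subspaces for a solution to be expected at all. We must then leave more variables free. The projected vector and the subspace $V$ both depend on $U$, so we look for one $V$ that works for all projected vectors simultaneously.
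\end{remark}

\subsection{Deep Holes of $\G_k$ for $k\ge8n^{3/4}$}

We first extend Proposition \ref{curve} to higher orders.

\begin{lemma}\label{lem:g}
Let $3\le j\le n/24$ and let $w$ be admissible of order $j$. There is a function $g:F^j\to[0,q^n]$, supported on ordered bases of subspaces that solve $w$, with the following properties.
\begin{description}
\item[(i)] If $C$ is a nonzero subspace of $K^j$, then the average of $g$ over any coset of the $F$-span of $C$ is at most $q^j$.
\item[(ii)] $\big|\widehat g(\xi)-\mathbf 1[\xi=0]\big|\le q^{-n/3}$ for all $\xi\in F^j$.
\end{description}
\end{lemma}

\begin{proof}
Let $\mathcal S_0$ be the set of ordered bases of the subspaces $U$ that solve $w$. Let $\mathcal S\subseteq\mathcal S_0$ consist of those for which $w^{U'}\ne0$ for every hyperplane $U'$ of $U$. Both sets are invariant under $\GL_j(K)$. Put $\kappa=\kappa(w)$, and let $g$ be $q^n/\kappa$ on $\mathcal S$ and $0$ elsewhere.

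(i) Fix $x_1,\dots,x_{j-1}$, with span $U'$. If they can be completed to an element of $\mathcal S$, then $w^{U'}\ne0$. By Lemma \ref{lem:step}(i), there are then at most $q-1$ possible values of $L_{U'}(x_j)$, and so at most $q^j$ completions. By invariance, the average of $g$ over any affine $F$-line with direction in $K^j$ is at most $q^j$. The cosets in (i) are disjoint unions of such lines.

(ii) Call $(x_1,\dots,x_{j-2})$ \emph{good} if it is a basis of a subspace $U''$ such that $w^{U''}$ is admissible of the same type as $w$. By Lemma \ref{lem:chain}(i), the proportion of tuples that are not good is at most $q^{j+1-n}$. Let $\mathcal S_1$ consist of the elements of $\mathcal S_0$ whose first $j-2$ entries are good. The count in (i) gives
\[|\mathcal S\setminus\mathcal S_1|\le q^{j+1-n}\cdot q^{n(j-2)}\cdot q^n\cdot q^j=q^{n(j-2)+2j+1}.\]
There are fewer than $q^j$ hyperplanes in $K^j$. For each of them, a fixed change of basis moves it to the span of the first $j-1$ basis vectors. So Lemma \ref{lem:chain}(ii) gives
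\[|\mathcal S_1\setminus\mathcal S|\le|\mathcal S_0\setminus\mathcal S|\le q^j\cdot q^{2j-2n}\cdot q^{nj}=q^{n(j-2)+3j}.\]
Replacing $\mathcal S$ by $\mathcal S_1$ therefore changes $\widehat g(\xi)$ by at most $2q^{3j-n}$.

Since $\mathcal S$ is invariant, we may assume that $\xi=0$ or $\xi_j\ne0$. Fix a good tuple with span $U''$, and put $L=L_{U''}$ and $w'=w^{U''}$. By \eqref{lift}, its completions in $\mathcal S_1$ are the pairs $(x,y)$ with $(L(x),L(y))\in B_{w'}$. Fourier inversion of the indicator function of $B_{w'}$ gives
\[\sum_{(L(x),L(y))\in B_{w'}}\psi(\xi_{j-1}x+\xi_jy)=\sum_{a\in A(\xi_{j-1})}\ \sum_{b\in A(\xi_j)}S_{w'}(a,b),\]
where $A(\zeta)=\{a:\psi(aL(x))=\psi(\zeta x)\text{ for all }x\in F\}$. The set $A(\zeta)$ is empty or a coset of $L(F)^\perp$, so it has at most $q^{j-2}$ elements. It contains $0$ exactly when $\zeta=0$. By Proposition \ref{curve}, the sum differs from $\kappa q^n\mathbf 1[\xi=0]$ by at most $q^{n/2+2j}$.

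Summing over the good tuples, we obtain
\[\big|\widehat g(\xi)-\mathbf 1[\xi=0]\big|\le q^{2j-n/2}+q^{j+1-n}+2q^{3j-n}\le4q^{-5n/12}\le q^{-n/3}.\]
The last two steps use $j\le n/24$ and $n\ge72$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{rand}
Let $8n^{3/4}\le k\le\ell\le n$ and $j=\lceil4n/k\rceil$. Let $V$ be a uniformly random subspace of dimension $\ell$. With probability greater than $3/4$, every admissible vector of order $j$ is solved by a subspace of $V$.
\end{proposition}

\begin{proof}
Put $\rho=n/k\ge1$. The hypothesis gives $\rho^3\le k/4096$. Choose an even integer $t$ with $121\rho^2\le t\le123\rho^2$. Since $4\rho\le j\le5\rho$, we have
\begin{equation}\label{par}
tj\le\frac k4,\qquad\frac nj\le\frac k4,\qquad j+1\le6\rho\le\frac k{48},\qquad k\ge4096.
\end{equation}
In particular, Lemma \ref{lem:g} applies.

Choose $v=(v_1,\dots,v_k)\in F^k$ uniformly, and then choose $V$ uniformly among the $\ell$-dimensional subspaces containing $v_1,\dots,v_k$. By symmetry, $V$ is uniformly distributed. So it suffices to find solutions inside the span of the $v_i$.

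Fix an admissible $w$ of order $j$, and take $g$ from Lemma \ref{lem:g}. Put $\mu=\widehat g(0)\in[\frac12,2]$ and $h=g-\mu$. Define
\[Z(v)=\E_T\,h(vT),\]
where $T$ is uniform in $K^{k\times j}$. If no subspace of the span of the $v_i$ solves $w$, then $Z(v)=-\mu$. Hence this failure has probability at most $2^t\,\E_vZ^t$.

We have $\E_vZ^t=\E_{T_1,\dots,T_t}\Lambda$, where the $T_i$ are independent and
\[\Lambda=\E_v\prod_{i=1}^th(vT_i).\]
Let $\Delta$ be the dimension of the right kernel of the $k\times tj$ matrix $(T_1|\cdots|T_t)$. There are at most $q^{\delta tj}$ subspaces of dimension $\delta$ in $K^{tj}$, and each lies in this kernel with probability $q^{-\delta k}$. By \eqref{par},
\begin{equation}\label{ker}
\Pr[\Delta=\delta]\le q^{-3\delta k/4}.
\end{equation}
We bound $\Lambda$ in two ways.

\emph{First bound.} Fourier expansion gives
\[\Lambda=\sum_{T_1\xi^{(1)}+\dots+T_t\xi^{(t)}=0}\ \prod_{i=1}^t\widehat h(\xi^{(i)}),\]
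where $\xi^{(i)}\in F^j$. The sum has $q^{n\Delta}$ terms. Moreover, $|\widehat h|\le q^{-n/3}$ everywhere, because $\widehat h(0)=0$. Thus
\begin{equation}\label{b1}
|\Lambda|\le q^{n\Delta-tn/3}.
\end{equation}

\emph{Second bound.} Put $C_i=\{uT_i:u\in K^k,\ uT_1=\dots=uT_{i-1}=0\}$. Given $vT_1,\dots,vT_{i-1}$, the vector $vT_i$ is uniform on a coset of the $F$-span of $C_i$. If $C_i\ne0$, the conditional average of $|h(vT_i)|$ is at most $q^j+2\le q^{j+1}$ by Lemma \ref{lem:g}(i). If $C_i=0$, we use $|h|\le q^n$.

The dimensions of the $C_i$ are at most $j$, and their sum is the rank $tj-\Delta$. So at most $\Delta/j$ of them vanish. Averaging successively for $i=t,t-1,\dots,1$ and using \eqref{par}, we get
\begin{equation}\label{b2}
|\Lambda|\le q^{(j+1)t+n\Delta/j}\le q^{tk/48+\Delta k/4}.
\end{equation}

Use \eqref{b1} when $\Delta\le t/6$, and use \eqref{ker} and \eqref{b2} otherwise. This gives
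\[\E_vZ^t\le q^{-tn/6}+\sum_{\delta>t/6}q^{tk/48-\delta k/2}\le3q^{-tk/16}.\]
The failure probability for $w$ is therefore at most $q^{t+2-tk/16}\le q^{-tk/20}$. There are at most $q^{n(j+1)}\le q^{6\rho^2k}$ vectors $w$, and $tk/20\ge6\rho^2k+k/20$. So the total failure probability is at most $q^{-k/20}<1/4$.
\end{proof}

\begin{theorem}\label{thm:low}
If $8n^{3/4}\le k\le n-4$, then every deep hole of $\G_k$ is standard.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:high}, we may assume that $d\ge n/4$. Put $j=\lceil4n/k\rceil$, so that $4\le j\le d$, and put $e=d-j$. Let $w$ be admissible of order $d$, and let $U$ be the span of $e$ independent uniform elements of $F$.

By Lemma \ref{lem:chain}(i), the probability that $\dim U<e$ or that $w^U$ is not admissible is at most $q^{e+3-n}=q^{2-k-j}<1/4$. Given $\dim U=e$, the subspace $U$ is uniformly distributed. By Lemma \ref{lem:sub}(iii), $V=L_U(F)$ is then a uniform subspace of dimension $k+1+j$. It lacks the property in Proposition \ref{rand} with probability less than $1/4$.

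Hence, for some $U$, the vector $w^U$ is admissible of order $j$ and is solved by a subspace of $L_U(F)$. By \eqref{lift}, some subspace solves $w$. Now apply Proposition \ref{crit} and Lemma \ref{lem:class}.
\end{proof}

Theorems \ref{thm:std}, \ref{thm:high} and \ref{thm:low} together prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Write $C=\G_k+Ff$. Then $f$ is a deep hole, so it is standard. If $f=aI_c$, then $X-cX^q$ is invertible and $C\circ(X-cX^q)=\G_{k+1}$. Now let $f=aX^{[k]}+bX^{[n-1]}$. If $b=0$, then $C=\G_{k+1}$. If $b\ne0$, then $C\circ X^q$ has the stated form with $\eta=a/b$.
\end{proof}

\section{Conclusion}\label{sec5}

We have determined the deep holes of $\G_k$ for $\min\{\frac{3n-3}{4},8n^{3/4}\}\le k\le n-4$, with no condition on $q$. In this range, the only linear MRD codes containing $\G_k$ in codimension one are Gabidulin and twisted Gabidulin codes, up to equivalence. Sheekey's norm condition is moreover necessary for these codes to be MRD. For two-dimensional codes, its necessity is due to Zanella \cite{Z19}.

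Problem \ref{prob} remains open for smaller $k$. The constant $8$ has not been optimized, and the second range improves on the first only when $n$ exceeds about $13000$. The exponent $3/4$ comes from the condition $tj\le k/4$ in \eqref{par}, and a stronger Fourier bound in Lemma \ref{lem:g} might lower it. Some lower bound on $k$ is needed, as the examples in \cite{LZ21,CMPZ} show. We expect a constant to be enough.

\begin{conjecture}
There is an absolute constant $k_0$ such that, for every $q$ and all $k_0\le k\le n-4$, every deep hole of $\G_k$ is standard.
\end{conjecture}

Our use of Proposition \ref{weil} depends on the small degree of $x\mapsto x^q$. Generalized Gabidulin codes, defined by $x\mapsto x^{q^s}$, would need a substitute for Proposition \ref{curve}.

\appendix
\section{Proof of Proposition \ref{curve}}\label{app}

Put $M=xy^q-x^qy$. This is a product of $q+1$ linear forms, and it is nonzero exactly when $x$ and $y$ are independent over $K$. In that case their span has subspace polynomial $X^{q^2}+a_1X^q+a_0X$, where
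\[a_0=M^{q-1},\qquad a_1=-x^{q^2-q}-(y^q-x^{q-1}y)^{q-1}.\]
So $B_w$ is the set of $F$-points with $M\ne0$ on the curve
\begin{equation}\label{eqn}
w_0a_0+w_1a_1+w_2=0,
\end{equation}
which has degree at most $q^2-1$.

\begin{lemma}\label{lem:plane}
Let $n\ge5$, and let $\mathcal C$ be an absolutely irreducible plane curve over $F$ of degree $D\ge2$. Suppose that its affine points with $M\ne0$ are smooth, and that $x$ and $y$ have only simple poles on its smooth model. Then the sum of $\psi(ax+by)$ over the affine $F$-points of $\mathcal C$ with $M\ne0$ differs from $q^n\mathbf 1[a=b=0]$ by at most $D^2q^{n/2}$.
\end{lemma}

\begin{proof}
The curve is not a line, so a nonzero form $ax+by$ is nonconstant on it. This form therefore has a pole, which must be simple, and its pole divisor has degree at most $D$. The genus $\gamma$ satisfies $2\gamma\le(D-1)(D-2)$. At most $(q+2)D$ points of the smooth model lie over the line at infinity or over $M=0$. By Proposition \ref{weil}, the error is at most $(D^2-D)q^{n/2}+(q+2)D+1$. This is at most $D^2q^{n/2}$, because $q^{n/2}\ge q+3$.
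\end{proof}

\emph{Type B.} Here $w_1=0$ and $\N(-w_2/w_0)=1$. So \eqref{eqn} is the disjoint union of the $q-1$ curves $M=z$, where $z\in F^*$ and $z^{q-1}=-w_2/w_0$. Each has a smooth projective closure of degree $q+1$, which meets the line at infinity in $q+1$ distinct points. Lemma \ref{lem:plane} applies to each curve, and $(q-1)(q+1)^2\le q^4$.

\emph{Type A.} Put $\alpha=-w_0/w_1$ and $\beta=-w_2/w_1$, so that $(\alpha,\beta)\ne(0,0)$. With $s=a_0$, equation \eqref{eqn} reads $a_1=\alpha s+\beta$. Its points with $M\ne0$ are thus the ordered bases of the root spaces of
\[P(X)+sR(X)\quad(s\ne0),\qquad\text{where }P=X^{q^2}+\beta X^q,\quad R=\alpha X^q+X.\]
These polynomials are separable. So the points form an \'etale $\GL_2(K)$-cover $\mathcal C^\circ$ of the line $s\ne0$, and in particular $\mathcal C^\circ$ is smooth.

We show that $\mathcal C^\circ$ is absolutely irreducible, by a monodromy argument of the kind used by Abhyankar \cite{A94}. It suffices to prove that the Galois group $\Gamma$ of $P+sR$ over $\overline F(s)$ is all of $\GL_2(K)$.

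A common nonzero root of $P$ and $R$ would give $\alpha\ne0$ and $\alpha^{-q}=\beta$, that is, $Q_0(w)=0$. So there is none, and the rational function $s=-P(X)/R(X)$ has degree $q^2-1$. Hence $\Gamma$ is transitive on the nonzero roots.

If $\beta\ne0$, this rational function has a zero of order $q$. If $\alpha\ne0$, it has a pole of order $q^2-q$ at infinity. In either case $q$ divides a ramification index, and so $q$ divides $|\Gamma|$. Thus $\Gamma$ contains a subgroup of order $q$, which is the full unipotent group fixing some nonzero vector. By transitivity it contains all such groups, and they generate ${\rm SL}_2(K)$. Finally, $\Gamma$ acts on $M$ through the determinant, and $M^{q-1}=s$ shows that $M$ has $q-1$ conjugates. Therefore $\Gamma=\GL_2(K)$.

Let $\mathcal C$ be the closure of $\mathcal C^\circ$. Its function field has degree $q(q-1)\ge2$ over $\overline F(x)$, so $\mathcal C$ is not a line. To examine the poles, put $\tau=y/x$ and $m=M/x^{q+1}$. Since $s=-P(x)/R(x)$, we have
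\[m^{q-1}=-\frac{1+\beta x^{q-q^2}}{1+\alpha x^{q-1}},\qquad\tau^q-\tau=m.\]
At $x=\infty$, the right side of the first equation has valuation $0$ or $q-1$. So the Kummer extension $\overline F(x,m)/\overline F(x)$ is unramified there, and $m$ is regular above $x=\infty$. The extension obtained by adjoining $\tau$ is then also unramified at these places. Hence $x$ has only simple poles on the smooth model of $\mathcal C$. By symmetry, the same holds for $y$.

Lemma \ref{lem:plane} now applies with $D\le q^2-1$, which completes the proof. \qed

\end{document}
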